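# A short proof of the Kézdy–Lehel theorem on the length polyhedron of an interval order

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kézdy and Lehel proved that a cycle inequality of the length polyhedron of an interval order is a non-negative combination of other cycle inequalities if and only if it is a non-negative integral combination of smaller ones. We give a short proof from the definitions. It replaces the key graph, whose vertices are the intervals, by a digraph whose vertices are points of the line. The same argument characterizes the facets of the length polyhedron. It also gives a linear-time redundancy test, which answers a question of Kézdy and Lehel.

## 1. Introduction

### Definitions

Let $P$ be an interval order on a set $X$ of $n$ elements. Its *length polyhedron* $Q_P\subseteq\mathbb R^X$ is the convex hull of the length vectors of its interval representations with integer endpoints. Let $[a_x,b_x]$, $x\in X$, be the *canonical representation* of $P$. This is the representation with the least number $m$ of distinct endpoints, placed at $0,1,\dots,m-1$ (see [1, 4]).

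The *key graph* $G$, introduced in [1], has vertex set $X$. Its arcs are coloured, and each carries an inequality in the variables $\ell_x,\rho_x$:

- if $b_x+1=a_y$, there is a **blue** arc $x\to y$, carrying $\ell_x+\rho_x+1\le \ell_y$;
- if $a_x=b_y$, there is a **red** arc $x\to y$, carrying $\ell_x\le \ell_y+\rho_y$. Here $x=y$ is allowed.

All walks and cycles in this paper are directed and have at least one arc. A loop is a cycle.

Adding the inequalities along a cycle of $G$ cancels the variables $\ell_x$ and gives a *cycle inequality*
$$
\gamma+\sum_{x\in A}\rho_x\ \le\ \sum_{x\in B}\rho_x .
$$
Here $\gamma$ is the number of blue arcs, $A$ is the set of vertices entered and left by blue arcs, and $B$ is the set of vertices entered and left by red arcs. Different cycles may give the same inequality, which is then counted once.

A cycle inequality $W$ is *redundant* if it is a non-negative real linear combination of cycle inequalities different from $W$. One cycle inequality is *smaller* than another if its triple $(\gamma,-|A|,|B|)$ is lexicographically smaller. This is the weak order of [7].

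**Theorem 1** (Kézdy and Lehel [7, Theorems 5.1 and 5.8]). *A cycle inequality is redundant if and only if it is a non-negative integral linear combination of smaller cycle inequalities.*

### Previous work

Fishburn [3] described the possible length vectors by linear inequalities, and Isaak [6] studied interval representations through cycles in weighted digraphs. Biró, Kézdy and Lehel [1] proved that the cycle inequalities define $Q_P$, and they determined the Hilbert basis of this cone. Their recent paper [2] continues the study of that basis.

The only proof of Theorem 1 that I know is the original one in [7]. It first establishes total unimodularity and total dual integrality, using the theorems of Ghouila-Houri and Hoffman–Kruskal. It then develops the structure of the key graph: a diamond lemma, a lemma on alternating paths, and three results on "concordant" cycles, including a Helly-type property. Finally it runs two iterative procedures, the Sublimation Loop and the 2-cycle Loop, the second with a case analysis.

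### What is new

1. **A short proof of Theorem 1** (Section 2). It has two elementary lemmas and quotes no results. It needs no unimodularity, no linear programming duality and neither of the two procedures.
2. **A description of the facets.** They correspond bijectively to the *rigid* cycles of a digraph with at most $4n$ arcs (Corollary 5).
3. **A redundancy test using $O(n)$ operations** (Corollary 6). Kézdy and Lehel [7, Section 6] asked whether a polynomial-time test exists.

Corollary 7 also recovers their description of the Schrijver system in a few lines.

The use of circulations, and the splitting of a cycle by exchanging two arcs, both occur in [7]. Our auxiliary digraph is obtained in the spirit of inverting the line digraph construction [5]. Its advantage is that its arcs of weight zero lie on a single path, so a circulation is determined by its values on the other arcs.

## 2. The proof

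### Inequalities as vectors

Adding the arc inequalities along any closed walk of $G$ gives an inequality $\gamma\le z\cdot\rho$, where $\gamma$ counts the blue arcs. Call $z\in\mathbb Z^X$ the *weight* of the walk. Let $e_x$ denote the unit vector of $x$. A passage of the walk through $x$ contributes $e_x$ to $z$ if both its arcs are red, $-e_x$ if both are blue, and $0$ otherwise.

The weight of a cycle of $G$ is called a *cycle vector*. It equals $1$ on $B$, $-1$ on $A$ and $0$ elsewhere. A closed walk splits into cycles at repeated vertices, so its weight is a sum of one or more cycle vectors.

Every arc inequality holds with equality at $\ell=a$, $\rho=b-a$. Hence
$$
\gamma=z\cdot(b-a). \tag{1}
$$
So linear relations among cycle inequalities are the same as linear relations among their vectors.

If a cycle has $\gamma=0$, then all its arcs are red, so its vector is non-negative and non-zero. Together with (1), this shows that no cycle vector is zero.

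### A digraph on the line

Let $H$ be the digraph on the points $-\frac12,0,\frac12,1,\dots,m-\frac12$ in which each $x\in X$ supplies four weighted arcs, two *jumps* and two *steps*.

| arc | tail | head | weight | corresponding passage through $x$ in $G$ |
|---|---|---|---|---|
| jump $J_x^+$ | $b_x$ | $a_x$ | $e_x$ | red in, red out |
| jump $J_x^-$ | $a_x-\frac12$ | $b_x+\frac12$ | $-e_x$ | blue in, blue out |
| left step of $x$ | $a_x-\frac12$ | $a_x$ | $0$ | blue in, red out |
| right step of $x$ | $b_x$ | $b_x+\frac12$ | $0$ | red in, blue out |

Jumps of different elements are different arcs, even if they are parallel. **Steps with the same ends are the same arc.** Thus all steps lie on the path $-\frac12\to0\to\frac12\to\cdots$. The weight of a walk in $H$ is the sum of the weights of its arcs.

The table shows the following exchange property.

> **(E)** Swapping the heads of the two jumps of $x$ gives the two steps of $x$, and conversely. Both pairs have total weight $0$.

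Call a cycle of $H$ **rigid** if there is no $x$ for which it contains both jumps of $x$ or both steps of $x$.

**Lemma 2.** *A vector is the weight of a closed walk of $G$ if and only if it is the weight of a closed walk of $H$.*

*Proof.* Give each $x$ a red entrance $b_x$, a red exit $a_x$, a blue entrance $a_x-\frac12$ and a blue exit $b_x+\frac12$. Red points are integers and blue points are not. By definition, $G$ has an arc $x\to y$ exactly when an exit of $x$ is an entrance of $y$, and the arc has the colour of that point.

The four arcs of $x$ in $H$ join its two entrances to its two exits. Each has the weight contributed by the corresponding passage through $x$. So replacing each passage of a closed walk of $G$ by its arc gives a closed walk of $H$ of the same weight.

Conversely, replace each arc of a closed walk of $H$ by an element that supplies it. Two consecutive arcs meet at an exit of the first element that is an entrance of the second. So we obtain a closed walk of $G$ whose passages correspond to the given arcs. ∎

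A *circulation* is a non-negative real function $f$ on the arcs of $H$ with inflow equal to outflow at every vertex. Its weight is
$$
\sum_{x\in X}\bigl(f(J_x^+)-f(J_x^-)\bigr)e_x .
$$
We regard a closed walk of $H$ as a circulation, of the same weight, by counting how often it uses each arc.

**Lemma 3.** *A rigid cycle $Z$ is the only circulation of its weight.*

*Proof.* Let $f$ be a circulation with the same weight $z$ as $Z$. For each $x$, subtract
$$
\mu_x=\min\{f(J_x^+),f(J_x^-)\}
$$
from both jumps of $x$ and add it to both steps of $x$. By (E), the result $f'$ is a circulation of weight $z$. It vanishes on at least one jump of each $x$, so
$$
f'(J_x^+)=\max\{z_x,0\},\qquad f'(J_x^-)=\max\{-z_x,0\}. \tag{2}
$$
The cycle $Z$ also avoids at least one jump of each $x$, so it too satisfies (2). Thus $f'$ and $Z$ agree on all jumps. They also agree on all steps: otherwise $f'-Z$ would violate flow conservation at the tail of the leftmost step where they differ. Hence $f'=Z$.

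If some $\mu_x$ were positive, $Z$ would contain both steps of $x$, contrary to rigidity. So every $\mu_x$ is zero, and $f=f'=Z$. ∎

The next theorem contains Theorem 1.

**Theorem 4.** *For a cycle inequality $W$ with vector $z$, the following are equivalent.*

- **(a)** *$W$ is redundant.*
- **(b)** *No rigid cycle of $H$ has weight $z$.*
- **(c)** *$W$ is a sum of smaller cycle inequalities, with repetitions allowed.*

*Proof.* **(a) ⇒ (b).** Write $z=\sum_i\alpha_iz_i$ with $\alpha_i>0$ and cycle vectors $z_i\ne z$. By Lemma 2, $z_i$ is the weight of a closed walk $f_i$ of $H$. Suppose a rigid cycle $Z$ has weight $z$. Then $\sum_i\alpha_if_i=Z$ by Lemma 3. So $f_1$ uses only arcs of $Z$, and therefore goes around $Z$ some number $k\ge1$ of times. Thus $z_1=kz$. Both $z_1$ and $z$ are non-zero $\{0,\pm1\}$-vectors, so $z_1=z$, a contradiction.

**(b) ⇒ (c).** By Lemma 2, some closed walk of $H$ has weight $z$. If it is not a cycle, it splits at a repeated vertex into two closed walks. If it is a cycle, it is not rigid, so it contains both jumps or both steps of some $x$. Swapping the heads of two arcs of a cycle splits it into two cycles. By (E), doing so to this pair gives two cycles of $H$ of total weight $z$.

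In either case $z$ is the total weight of two closed walks of $H$, and hence, by Lemma 2, of two closed walks of $G$. Therefore
$$
z=z_1+\dots+z_k,\qquad k\ge2,
$$
where the $z_i$ are cycle vectors.

It remains to check that each summand is smaller than $W$. Let $\gamma_i,A_i,B_i$ belong to $z_i$. By (1), $\gamma=\gamma_1+\dots+\gamma_k$, so $\gamma_i\le\gamma$. If $\gamma_i<\gamma$, we are done. If $\gamma_i=\gamma$, then every $j\ne i$ has $\gamma_j=0$, so $z_j$ is non-negative and non-zero. Hence $z_i\le z$ coordinatewise and $z_i\ne z$. This means $A_i\supseteq A$ and $B_i\subseteq B$, with at least one inclusion strict. So the $i$th inequality is again smaller than $W$.

**(c) ⇒ (a).** An inequality smaller than $W$ is different from $W$. ∎

### Example

Kézdy and Lehel illustrate their 2-cycle Loop with the order whose elements $1,\dots,9$ have canonical intervals
$$
[0,0],\ [1,1],\ [2,2],\ [1,2],\ [0,2],\ [3,3],\ [2,3],\ [4,4],\ [2,4].
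$$
Their inequality $4+\rho_2+\rho_6\le\rho_3+\rho_5+\rho_9$ comes from the cycle $(1,2,7,4,6,8,9,3,5)$ of $G$. The corresponding closed walk of $H$ is
$$
0\to\tfrac12\to\tfrac32\to2\to\tfrac52\to\tfrac72\to4\to2\to2\to0 .
$$
Splitting it at the point $2$ gives $2+\rho_2\le\rho_5$, $\ 2+\rho_6\le\rho_9$ and $0\le\rho_3$.

The other kind of splitting occurs for the cycle $(9,4,6,7,8)$, whose inequality is $2\le\rho_9$. In $H$ it becomes the cycle $4\to2\to\frac52\to3\to\frac72\to4$, which contains both steps of element $6$. Swapping their heads gives $2+\rho_6\le\rho_9$ and $0\le\rho_6$.

## 3. Consequences

The proof of Theorem 1 is complete. For the consequences we use two known facts.

- $Q_P$ is full-dimensional and is the solution set of the cycle inequalities ([1, Section 5], restated in [7, Theorem 2.5]).
- Each of $0,\dots,m-1$ is a left endpoint in the canonical representation, so $m\le n$ ([4]; see [1, Section 2]).

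By (1), all cycle inequalities are tight at the point $b-a$. So, by Farkas' lemma, one of them is implied by the others exactly when it is redundant. No two of them are positive multiples of each other. Since $Q_P$ is full-dimensional, the irredundant cycle inequalities therefore define $Q_P$ and correspond bijectively to its facets [9, Chapter 8].

**Corollary 5.** *The facets of $Q_P$ correspond bijectively to the rigid cycles of $H$. A rigid cycle of weight $z$ gives the facet-defining inequality $z\cdot\rho\ge z\cdot(b-a)$.*

*Proof.* Let $Z$ be a rigid cycle of weight $z$. By Lemma 2, $z$ is a sum of $k\ge1$ cycle vectors, and these are the weights of closed walks $f_1,\dots,f_k$ of $H$. By Lemma 3, $f_1+\dots+f_k=Z$. Each $f_i$ must then go around $Z$ at least once, so $k=1$. Thus $z$ is a cycle vector, and its inequality is irredundant by Theorem 4.

Conversely, the vector of an irredundant cycle inequality is the weight of a rigid cycle by Theorem 4. That cycle is unique by Lemma 3. ∎

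**Corollary 6.** *Given the canonical representation, one can decide whether a cycle inequality is redundant with $O(n)$ operations on integers of absolute value $O(n)$.*

*Proof.* The digraph $H$ has at most $2n+1$ vertices and $4n$ arcs. Let $z$ be the vector of the inequality. A rigid cycle of weight $z$ must take the values (2) on the jumps. Assign these values. Then sweep from left to right, giving each step the value forced by flow conservation at its tail. The result is the only candidate for a rigid cycle of weight $z$.

Check that all values are $0$ or $1$, that the arcs of value $1$ form a single cycle, and that this cycle is rigid. By Theorem 4, the inequality is irredundant exactly when all three checks succeed. The sweep and the checks take $O(n)$ operations. ∎

A system $M\rho\ge g$ is *totally dual integral* (TDI) if the dual of $\min\{c\cdot\rho: M\rho\ge g\}$ has an integral optimal solution for every integral $c$ for which the minimum is finite. Schrijver [8] proved that a full-dimensional rational polyhedron is defined by a unique minimal TDI system with integral $M$. This is its *Schrijver system*.

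**Corollary 7** (Kézdy and Lehel [7]). *The irredundant cycle inequalities form the Schrijver system of $Q_P$.*

*Proof.* Each of these inequalities defines its own facet, so none can be omitted. It remains to show that they form a TDI system.

Let $c$ be an integral vector for which the minimum is finite. A feasible dual solution is an expression of $c$ as a non-negative combination of the vectors of these inequalities. One exists by linear programming duality. By (1), every feasible dual solution has value $c\cdot(b-a)$, so it suffices to find an integral one.

By Lemma 2, $c$ is the weight of a circulation $f$. Form $f'$ as in the proof of Lemma 3. It satisfies (2) with $c$ in place of $z$, so it is integral on the jumps. Flow conservation, applied from left to right, shows that it is integral on the steps. Hence $f'$ is a sum of cycles of $H$, and by Lemma 2, $c$ is a sum of cycle vectors. (Both sums are empty if $c=0$.) Finally, by Theorem 4 and induction along the weak order, every cycle inequality is a sum of irredundant ones. ∎
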